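# A short proof of fast low-discrepancy colouring for bounded dual shatter function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Csikós and Mustafa showed that a set system with $n$ points, $m$ ranges and dual shatter function $O(k^d)$ can be coloured with worst-case optimal discrepancy using $\tilde O(mn^{1/d}+n^{2+1/d})$ membership queries. We give a short, self-contained proof. It uses no packing lemma, no existence theorem for low-crossing matchings, no weights on pairs, no restarts and no tail inequality. It also lowers the cost to $O((mn^{1/d}+n^{1+2/d})\ln m)$. A separate section corrects the explicit constant in the original statement.

## 1. Introduction

Let $(X,\mathcal S)$ be a set system with $n=|X|\ge2$ points and $m=|\mathcal S|\ge2$ ranges, accessed through an oracle that answers "is $x\in S$?". The discrepancy of $\chi:X\to\{-1,1\}$ is
$$\operatorname{disc}\chi=\max_{S\in\mathcal S}|\chi(S)|,\qquad\text{where }\chi(S)=\sum_{x\in S}\chi(x).$$
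A list of ranges partitions any $Y\subseteq X$ into *cells*, the classes of points that lie in the same ranges of the list. The *dual shatter function* $\pi^*(k)$ is the largest number of cells into which $k$ ranges partition $X$. A range *crosses* a pair if it contains exactly one of its two points.

Suppose $\pi^*(k)\le ck^d$ for constants $c,d>0$. The Main Theorem of Csikós and Mustafa [CM22] asserts that a colouring of expected discrepancy at most
$$3\sqrt{\tfrac92\,c^{1/d}n^{1-1/d}\ln m+19\ln^2m\ln n}\tag{1}$$
can be found with an expected number of oracle calls at most
$$c^{-1/d}\left(34\,n^{2+1/d}\ln n+25\,mn^{1/d}\ln(mn)\log n\right).\tag{2}$$

### Previous results

Fix $c$ and $d>1$, and put $\Delta=\sqrt{n^{1-1/d}\ln m}$. Such systems have bounded VC-dimension, so $\ln m=O(\ln n)$ and (1) is $O(\Delta)$. For integer $d$, this order is optimal in the worst case [Mat97, ARS99].

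| Source | Discrepancy | Time |
|---|---|---|
| [CW89, MWW93, Hau95] | $O(\Delta)$ | $O(mn^3)$ |
| [CM21] | $O(\Delta)$ | $\tilde O(mn^{2/d}+n^{2+2/d})$ |
| [CM22] | $O(\Delta)$ | $\tilde O(mn^{1/d}+n^{2+1/d})$ |
| [CM26] | $O(\Delta\sqrt{\ln n})$ | $\tilde O(mn+n^2)$ |
| This paper | $O(\Delta)$ | $O((mn^{1/d}+n^{1+2/d})\ln m)$ |

Trade-offs between time and discrepancy appear in [CM22, CM24]. Dreier and Kuske [DK26] compute low-crossing orders in time near-linear in the number of incidences when both the primal and the dual shatter function are linear.

The proof in [CM22] starts from the Chazelle–Welzl theorem on low-crossing matchings, whose sharp form needs Haussler's packing lemma. It then couples two weight systems, one on ranges and one on pairs. It controls each by a martingale tail inequality, restarts logarithmically often, and converts the resulting matching into a colouring.

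The simplest related algorithm we know is that of [CM26]. It picks pairs inside the cells of a growing random sample of ranges. It loses a factor $\sqrt{\ln n}$ in the discrepancy, so it does not recover the Main Theorem.

### The result

Let $D\ge1$ be an integer such that no $D+1$ ranges partition $X$ into $2^{D+1}$ cells; that is, $D$ bounds the dual VC-dimension. This is no extra assumption. The least positive integer $D$ with $2^{D+1}>c(D+1)^d$ always works, and it depends only on $c$ and $d$. Put
$$r=\Big(\frac n{2c}\Big)^{1/d},\qquad \ell=2\ln(4m),\qquad K=2D\sum_{j=1}^n\Big(\frac{2c}j\Big)^{1/d}.$$

**Theorem 1.** *If $\pi^*(k)\le ck^d$ for $1\le k\le m$, the algorithm of Section 2 returns a colouring with*
$$\mathbb E\operatorname{disc}\chi\le2\sqrt{\ell(K+\ell)}.$$
*It always makes at most $\min\{n/2,\ \ell r/4\}\cdot(nr+2m)$ oracle calls.*

For constants $c,d$, we have $K=O(n^{1-1/d})$ if $d>1$ and $K=O(\ln n)$ if $d\le1$. So for every $d>0$ the discrepancy bound is at most a constant times (1).

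The number of calls is at most $n^2r/2+mr\ln(4m)$, which is smaller than (2). It is also $O((mn^{1/d}+n^{1+2/d})\ln m)$, which is subquadratic when $d>2$ and $m=O(n)$.

Our leading constant contains a factor $\sqrt D$ that is absent from (1). It cannot be removed: Section 4 shows that (1), read with its literal constants, is false. That section also recovers the literal constants under the hypothesis from which [CM22] derives them. Neither point is needed for Theorem 1.

### What is new and what is borrowed

Two observations shorten the proof.

1. If the ranges are sampled *afresh* in each round, a symmetry argument shows directly that a random pair inside a cell is rarely crossed, with no logarithmic loss.
2. One random pair can stand for a whole batch in the weight update. The single supermartingale $\sum_S\cosh(\lambda\chi(S))/w(S)$ accounts for both this sampling and the random signs.

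The ingredients have the following sources.

- Weight doubling is from [Wel88, CW89], and giving matched points opposite signs is from [MWW93].
- Sampled weight updates are used in [CM21, CM22].
- Grouping points by a random sample appears in [CM26, DK26, BDPST26], among others.
- The hyperbolic cosine potential goes back to [Spe77].
- Lemma 2 and the symmetry argument in Lemma 3 come from [HLW94, Hau95] and Chazelle's proof of the packing lemma (see [Mat99, §5.3]). We prove both in full.

## 2. The algorithm

Set $b=\lceil K/\ell\rceil$. Start with $Y=X$, with $\chi\equiv0$, and with weights $w(S)=1$ for all ranges.

> **While** $y:=|Y|\ge4b$, perform a round:
>
> 1. Draw $k=\lfloor(y/2c)^{1/d}\rfloor$ ranges independently, with probabilities proportional to $w$.
> 2. In each cell of $Y$, pair up the points by any fixed rule, leaving at most one over. Call the resulting matching $M$.
> 3. Choose a uniformly random set $B$ of $b$ pairs of $M$. Colour each pair of $B$ independently $(+1,-1)$ or $(-1,+1)$, with equal probability, and remove its points from $Y$.
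> 4. Choose a uniformly random pair $\tau\in B$. Double the weight of every range that crosses $\tau$.
>
> **Finally**, give the remaining points independent uniform signs.

There are at most $y/2$ cells in step 2: at most $ck^d$ if $k\ge1$, and one if $k=0$. Hence
$$|M|\ge y/4\ge b,$$
and step 3 is possible. Note that $\tau$ is uniform in $M$, and that the successive values of $y$ are the fixed numbers $n,n-2b,n-4b,\dots$

## 3. Proof of Theorem 1

### Edges of the cube

A set $V\subseteq\{0,1\}^k$ *shatters* a set $I$ of coordinates if its projection to $I$ is all of $\{0,1\}^I$. For $g:\{0,1\}^k\to[0,\infty)$, put
$$|g|=\sum_u g(u),\qquad \mu(g)=\sum_{\{u,v\}}\min\{g(u),g(v)\},$$
where the second sum runs over the edges of the cube.

**Lemma 2.** *Let $D\ge0$ be an integer. If the support of $g$ shatters no set of more than $D$ coordinates, then $\mu(g)\le D|g|$.*

*Proof.* We use induction on $k$. If $k=0$ or $D=0$, the support has at most one point and $\mu(g)=0$.

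Otherwise, for $u\in\{0,1\}^{k-1}$, let $g^+(u)$ be the larger and $g^-(u)$ the smaller of $g(u0)$ and $g(u1)$. Then $g^+$ satisfies the hypothesis with $D$. The function $g^-$ satisfies it with $D-1$, because if its support shatters $I$, then the support of $g$ shatters $I\cup\{k\}$.

The edges in direction $k$ contribute $|g^-|$ to $\mu(g)$. The other edges come in pairs $\{u0,v0\}$, $\{u1,v1\}$. The smaller of their two contributions equals $\min\{g^-(u),g^-(v)\}$, and the larger is at most $\min\{g^+(u),g^+(v)\}$. Therefore
$$\mu(g)\le|g^-|+\mu(g^-)+\mu(g^+)\le|g^-|+(D-1)|g^-|+D|g^+|=D|g|.\qquad\square$$

### The total weight grows slowly

**Lemma 3.** *Condition on the state at the start of a round. Let $S$ be one more range, drawn independently as in step 1. Then*
$$\Pr[S\text{ crosses }\tau]\le\varepsilon(y):=4D(2c/y)^{1/d}.$$

*Proof.* Append $S$ to the $k$ sampled ranges. For $v\in\{0,1\}^{k+1}$, let $g(v)$ count the points of $Y$ with membership vector $v$. By the choice of $D$ and Lemma 2, $\mu(g)\le Dy$.

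The pairs of $M$ are disjoint. So in the cell with vector $u\in\{0,1\}^k$, the range $S$ crosses at most $\min\{g(u0),g(u1)\}$ of them. Summing over $u$, the number of pairs of $M$ crossed by $S$ is at most the contribution of direction $k+1$ to $\mu(g)$.

The $k+1$ ranges are independent and identically distributed, so all directions have the same expected contribution. This is at most $Dy/(k+1)$. Since $\tau$ is uniform among at least $y/4$ pairs,
$$\Pr[S\text{ crosses }\tau]\le\frac{4D}{k+1}\le\varepsilon(y).\qquad\square$$

Let $W=\sum_Sw(S)$. A round multiplies $W$ by $1+p$, where $p$ is the fraction of the weight carried by ranges that cross $\tau$. By Lemma 3, the expected increase of $\ln W$ is at most $\mathbb Ep\le\varepsilon(y)$.

As $\varepsilon$ is decreasing, $\varepsilon(y)$ is at most the average of $\varepsilon(j)$ over $y-2b<j\le y$. These intervals are disjoint for different rounds. So at the end of the algorithm,
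$$\mathbb E\ln W\le\ln m+\frac1{2b}\sum_{j=1}^n\varepsilon(j)=\ln m+\frac Kb.\tag{3}$$

### The weights control the discrepancy

Put $\lambda=1/\sqrt b$ and
$$\Phi=\sum_{S\in\mathcal S}\frac{\cosh(\lambda\chi(S))}{w(S)}.$$
Initially $\Phi=m$. Adding an independent uniform sign to $\chi(S)$ multiplies the expectation of $\cosh(\lambda\chi(S))$ by $\cosh\lambda\le e^{1/(2b)}$.

In a round, condition on the past and on $B$, and suppose that $S$ crosses $j$ pairs of $B$. Then $\chi(S)$ changes by a sum of $j$ independent signs. Independently, $w(S)$ doubles with probability $j/b$. So the term of $S$ in $\Phi$ is multiplied, in expectation, by
$$(\cosh\lambda)^j\Big(1-\frac j{2b}\Big)\le e^{j/(2b)}\Big(1-\frac j{2b}\Big)\le1.\tag{4}$$
The final step adds fewer than $4b$ signs and costs a factor at most $e^2$. Hence $\mathbb E\Phi\le e^2m$ at the end.

Every range satisfies
$$e^{\lambda|\chi(S)|}\le2\cosh(\lambda\chi(S))\le2\Phi\,w(S)\le2\Phi W.$$
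Take the maximum over $S$, then logarithms, then expectations. By Jensen's inequality and (3),
$$\lambda\,\mathbb E\operatorname{disc}\chi\le\ln(2e^2m)+\ln m+\frac Kb\le2\ell,$$
where we used $2e^2<16$ and $b\ge K/\ell$. Since $b\le K/\ell+1$,
$$\mathbb E\operatorname{disc}\chi\le2\ell\sqrt b\le2\sqrt{\ell(K+\ell)}.$$

### The cost

A round makes at most $nr$ oracle calls in step 2 and $2m$ in step 4. There are at most $n/(2b)$ rounds. This is at most $n/2$. It is also at most $\ell r/4$, because $b\ge K/\ell$ and $K\ge2n/r$. Theorem 1 follows. $\blacksquare$

### Remarks

**Running time.** Sample from an alias table and refine the partition one range at a time. A round then takes $O(m+n+nr)$ arithmetic operations, which gives the time in the table.

**Matchings.** Let $N(S)$ count the coloured pairs crossed by $S$. By the last inequality in (4), $\sum_Se^{N(S)/(2b)}/w(S)$ is also a supermartingale. The same argument gives
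$$\mathbb E\max_SN(S)\le2b(\ln m+\mathbb E\ln W)\le2K+4b\ln m.\tag{5}$$
Pair the leftover points arbitrarily, leaving one over if $n$ is odd. For $d>1$, the resulting matching has expected crossing number $O(n^{1-1/d}+\ln m)$. So the Chazelle–Welzl theorem follows from the proof.

**Trade-off.** For fixed $0<\alpha\le1$ and $d>1$, apply Theorem 1 with $d/\alpha$ in place of $d$. This gives discrepancy $O(\sqrt{n^{1-\alpha/d}\ln m+\ln^2m})$ with $O((mn^{\alpha/d}+n^{1+2\alpha/d})\ln m)$ calls. The trade-off in [CM22] has the larger term $n^{1+\alpha+\alpha/d}$.

## 4. The explicit constants in (1)

This section is not used in the proof of Theorem 1.

### The factor $\sqrt D$ is necessary

We blow up the points in a random construction in the style of [Mat97].

**Proposition 4.** *Fix an integer $L\ge4$ and let $c=2^{L+2}/L^2$. There are arbitrarily large set systems with $\pi^*(k)\le ck^2$ and $m\le n^{3/2}$ in which every colouring satisfies*
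$$(\operatorname{disc}\chi)^2\ge\frac L{54}\sqrt{cn}\,\ln m.$$

For these systems the square of (1) is $(40.5+o(1))\sqrt{cn}\ln m$. So (1) fails when $L>2187$, even with $c$ and $d=2$ fixed and $n\to\infty$. On the other hand, $D=2L$ is admissible. So Theorem 1 is tight on these systems up to an absolute constant.

*Proof.* Let $q$ be a large prime and $X=\mathbb F_q^2\times[2^L]$. For each of the $q^3$ polynomials $f$ of degree at most 2, independently choose a uniformly random subset $S_f$ of $\operatorname{graph}(f)\times[2^L]$. The latter set has size $s=2^Lq=\frac L2\sqrt{cn}$.

*Cells.* Take $k$ of the ranges, and let $j_z$ be the number of their graphs through $z\in\mathbb F_q^2$. Two graphs share at most two points, so
$$\sum_zj_z(j_z-1)\le2k(k-1).$$
The fibres $\{z\}\times[2^L]$ with $j_z\le1$ meet at most $k+1$ cells in total. A fibre with $j_z=j\ge2$ meets at most
$$2^{\min\{j,L\}}\le\frac{2^L}{L^2}\,j^2\le\frac c2\,j(j-1)$$
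cells. As $c\ge4$, we get $\pi^*(k)\le k+1+ck(k-1)\le ck^2$.

*Discrepancy.* Fix $\chi$ and put $t=\lceil\frac13\sqrt{s\ln q}\,\rceil$. The variable $\chi(S_f)$ is a constant plus a centred $\operatorname{Bin}(s,\frac12)$ variable. One of the two deviations $\pm t$ forces $|\chi(S_f)|\ge t$. By Stirling's formula,
$$\Pr\big[|\chi(S_f)|\ge t\big]\ge2^{-s}\binom s{s/2+t}=\Theta\big(s^{-1/2}e^{-2t^2/s}\big)=q^{-13/18+o(1)}.$$
The $q^3$ ranges are independent, so $\Pr[\operatorname{disc}\chi<t]\le\exp(-q^{2.2})$ for large $q$. There are only $2^n=\exp(O(q^2))$ colourings. Hence, for some choice of the ranges, every colouring has discrepancy at least $t$. Finally, $\ln q\ge\frac13\ln m$ gives $t^2\ge\frac L{54}\sqrt{cn}\ln m$. $\square$

### The printed constants under the printed hypothesis

In [CM22], the bounds (1) and (2) are derived from the following hypothesis, in which $a>0$, $\beta\ge0$ and $0<\gamma\le1$.

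> **(H)** We have $m\ge34$, and every $Y\subseteq X$ has a perfect matching of which each range crosses at most $a|Y|^\gamma+\beta$ pairs.

It is stated there that $\pi^*(k)\le ck^d$ implies (H) with
$$a=\frac{(2c)^{1/d}}{(2\ln2)(1-1/d)},\qquad\beta=\log_2m,\qquad\gamma=1-\frac1d.\tag{6}$$
This is the step that omits the factor $D$. Whenever (H) does hold, our loop gives the printed constants too.

**Proposition 5.** *Under (H), a colouring of expected discrepancy at most*
$$3\sqrt{\tfrac a\gamma n^\gamma\ln m+\tfrac\beta2\ln m\log_2n+2\ln^2m}$$
*can be found with at most $(7n^{3-\gamma}\ln n+8mn^{1-\gamma}\ln m)/a$ oracle calls.*

For the values (6) with $d\ge2$, we have $a/\gamma\le4.1\,c^{1/d}$ and $1/a\le1.4\,c^{-1/d}$. The two bounds are then smaller than (1) and (2). This variant computes minimum-cost matchings, so we bound only its oracle calls.

*Proof.* Consider $m$ sums, each of at most $N$ independent uniform signs. By the standard exponential-moment bound, their largest absolute value has expectation at most $\sqrt{2N\ln(2m)}$. Put $A=an^\gamma$. If $A>n$, a random colouring therefore suffices.

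Otherwise, run the algorithm with
$$b=\Big\lceil\frac A{8\ln m}\Big\rceil,\qquad k=\Big\lceil\frac{12n\ln n}A\Big\rceil\le\frac{14n\ln n}A.$$
For a pair $\sigma$, let $Z_\sigma$ count the sampled ranges that cross it. In step 2, take as $M$ a matching of $\lfloor y/2\rfloor$ pairs in $Y$ that minimises $\sum_{\sigma\in M}Z_\sigma$. The number of calls is at most $n^2k/2+mn/b$, which is within the claimed bound.

Let $h(j)=aj^{\gamma-1}+\beta/j$. By (H), applied to $2\lfloor y/2\rfloor$ points of $Y$, the average of $Z_\sigma$ over $M$ is at most $2k\,h(y-1)$.

Let $p_\sigma$ be the fraction of the weight carried by ranges that cross $\sigma$. Given the state at the start of the round, $Z_\sigma\sim\operatorname{Bin}(k,p_\sigma)$, so
$$\mathbb E\exp\big(kp_\sigma/3-Z_\sigma\ln\tfrac32\big)\le1.$$
Summing over all pairs and applying Jensen's inequality gives $\mathbb E[kp_\tau/3-Z_\tau\ln\frac32]\le2\ln n$. Thus
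$$\mathbb Ep_\tau\le2.44\,h(y-1)+\frac A{2n}.$$

This replaces Lemma 3. Sum over the rounds as before, using $\sum_{j=2}^nh(j)\le A/\gamma+\beta\ln n$. The bounds on $\mathbb E\ln W$ in (3) and on $\mathbb E\max_SN(S)$ in (5) follow, with $K$ replaced by
$$K'=1.47A/\gamma+1.22\,\beta\ln n.$$

The signs do not influence the choice of pairs. Given the pairs, $\chi(S)$ is a sum of at most $N(S)+4b$ independent signs. By Jensen's inequality and $m\ge34$,
$$\begin{aligned}(\mathbb E\operatorname{disc}\chi)^2&\le2\ln(2m)\,(2K'+4b\ln m+4b)\\&\le2.4\ln m\,\big(3.59A/\gamma+2.44\,\beta\ln n+5.2\ln m\big).\end{aligned}$$
This is at most the square of the claimed bound. $\square$
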